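\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\mathfrak{o}}

\begin{document}
\title{\bf Inhomogeneous imperfect fluid cosmological models in modified gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a bulk viscous fluid with $\xi=\xi_0+\xi_1\frac{\dot a}{a}+\xi_2\frac{\ddot a}{\dot a}$ in $f(R,T)=R+2\lambda T$ gravity, without assuming any symmetry. Samanta and Myrzakulov solved this model for a flat FRW metric and found accelerated expansion and a big rip. We consider all of its big-rip solutions, its accelerating power laws and a range of its asymptotically de Sitter solutions. Their behaviour under inhomogeneity depends on the sign of $\beta(2-3\beta)\dot H$, where $\beta$ is an explicit multiple of $\xi_2$. When the sign is negative, we prove that any Riemannian metric and any trace-free symmetric tensor on any closed oriented three-manifold are the asymptotic data of a solution of the full nonlinear equations with the same fate. The data contain eight free functions and need not be small, and the fluid may rotate. When the sign is positive, every sufficiently short linear scalar mode reaches a resonance in finite time. Under a nondegeneracy condition, it then either blows up or loses uniqueness.
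\end{abstract}

\section{Introduction}

Distances to type Ia supernovae show that the cosmic expansion is speeding up \cite{Riess,Perlmutter}. Explanations change either the matter source or the law of gravity. The $f(R,T)$ theory of Harko et al.\ \cite{Harko}, whose Lagrangian depends on the scalar curvature and on the trace of the energy momentum tensor, is of the second kind.

Bulk viscosity is an explanation of the first kind. Ren and Meng \cite{Ren} introduced a coefficient that depends on both the velocity and the acceleration of the expansion, and Sasidharan and Mathew \cite{Sasidharan} compared it with observations. Singh and Kumar \cite{Singh} studied $\xi=\xi_0+\xi_1H$ in $f(R,T)$ gravity. Samanta and Myrzakulov \cite{SM} added the acceleration term, integrated the flat FRW equations, tabulated the expansion histories and observed a big rip. Recent work on viscous models includes observational tests and phase-space constraints \cite{Saddiki,Moreno}. Linear perturbations have been studied for coefficients without the acceleration term \cite{Hipolito,Li}. All studies of the three-term coefficient known to us assume spatial homogeneity.

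It is not obvious that these fates survive inhomogeneity. For a phantom perfect fluid, Giovannini \cite{Giovannini} found at the first order of a formal expansion that spatial gradients decay near a big rip. Simpson et al.\ \cite{Simpson} found numerically, in the silent approximation, that large inhomogeneities can prevent it. For a positive cosmological constant, Starobinsky \cite{Starobinsky} gave a general late-time series, and Rendall \cite{Rendall} constructed solutions from such asymptotic data. Heinzle and Sandin \cite{Heinzle} did the same at the big bang of an ultrastiff fluid. LeFloch and Wei \cite{LeFloch} proved future stability for irrotational Chaplygin fluids, and Bemfica et al.\ \cite{BDN} proved local well-posedness for causal bulk viscosity. These theorems do not apply to the model of \cite{SM}. Its pressure obeys a second-order equation in the directions orthogonal to the flow. In a rotating flow these directions are not tangent to any hypersurface, so the equation cannot be solved one time slice at a time.

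The purpose of this work is to solve the model without symmetry and without changing its constitutive law. Theorem \ref{T1} enlarges the two-constant family of \cite{SM} to a family with eight free functions of three variables, under one sign condition. Theorem \ref{T2} shows that this condition is sharp for linear perturbations. We first build a series at the future boundary and then correct it to a true solution, following the general plan of \cite{Rendall,FL}. The correction is found on the whole late-time region at once. It uses a Galerkin argument due to Kato \cite{Kato} and estimates of the type used by Kohn and Nirenberg \cite{KN} for degenerate elliptic equations.

\section{Brief review of $f(R,T)$ gravity and covariant field equations}

The action of \cite{Harko} is $\frac1{16\pi}\int\big(f(R,T)+16\pi L_m\big)\sqrt{-g}\,d^4x$. Consider a fluid with density $\rho$, total pressure $\bar p$ and four-velocity $u$. As in \cite{SM}, take $f=R+2\lambda T$, $L_m=-\bar p$ and $T=\rho-3\bar p$. Rewritten in the signature $(-+++)$, the field equations \cite[Eq.~(26)]{SM} are
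\begin{equation}\label{field}
G_{\mu\nu}=m\,u_\mu u_\nu+Pg_{\mu\nu},\qquad m=\rho_e+P,
\end{equation}
where
\begin{equation}\label{eff}
\rho_e=(8\pi+3\lambda)\rho-\lambda\bar p,\qquad P=(8\pi+3\lambda)\bar p-\lambda\rho .
\end{equation}
The Bianchi identity gives conservation laws for $\rho_e$ and $P$. We do not impose a separate continuity equation on $\rho$. The one listed in \cite{SM} is not used there to obtain $H$.

In a general spacetime the local scale factor is defined by $\dot a/a=\theta/3$. Here $\theta=\nabla_\mu u^\mu$, and a dot is the derivative along $u$. The law $\bar p=(\gamma-1)\rho-\xi\theta$ then reads
\begin{equation}\label{law}
\bar p=(\gamma-1)\rho-\xi_0\theta-\tfrac13(\xi_1+\xi_2)\theta^2-\xi_2\dot\theta .
\end{equation}
Put $\Delta=8\pi+4\lambda-\lambda\gamma$ and
\begin{equation}\label{const}
\gamma_e=\frac{(8\pi+2\lambda)\gamma}{\Delta},\qquad b=\frac{(8\pi+2\lambda)(8\pi+4\lambda)}{\Delta},\qquad \beta=b\,\xi_2 .
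\end{equation}
We assume $\Delta\ne0$ and $\beta\ne0,\frac23$. Then \eqref{eff} is invertible and $m=\gamma_e\rho_e+b\,[\bar p-(\gamma-1)\rho]$. Hence \eqref{law} is equivalent to
\begin{equation}\label{C}
\mathcal C:=m-\gamma_e\rho_e+b\xi_0\theta+\tfrac b3(\xi_1+\xi_2)\theta^2+\beta\dot\theta=0 .
\end{equation}
In the next section we solve \eqref{field} and \eqref{C}.

\section{Solutions of the field equations}

\subsection{Homogeneous solutions and notation}

For a flat FRW metric, $\rho_e=3H^2$ and $m=-2\dot H$. So $\mathcal C=-(2-3\beta)(\dot H-k_1H+k_2H^2)$, where
\[
k_1=\frac{3b\xi_0}{2-3\beta},\qquad k_2=\frac{3[\gamma_e-b(\xi_1+\xi_2)]}{2-3\beta}
\]
are the constants of \cite{SM}. Let $\tau=\ln a$, and let a prime denote $\partial_\tau$. For $k_2\ne0$ the expanding solutions are
\begin{equation}\label{bg}
H=\frac{k_1}{k_2}+H_1e^{-k_2\tau},\qquad \eps:=-\frac{H'}H=k_2-\frac{k_1}H,\qquad \eps'=-(k_2-\eps)\eps,
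\end{equation}
and $m=2\eps H^2$. We treat three types.
\begin{itemize}
\item[I.] Big rip: $k_2<0$, $H_1>0$.
\item[II.] Approach to de Sitter space: $0<k_2<2$, $k_1>0$, $H_1\ne0$.
\item[III.] Accelerating power law: $0<k_2<1$, $k_1=0$, $H_1>0$.
\end{itemize}
From now on $a$, $H$ and $\eps$ are these fixed functions of $\tau$, we set $dt=d\tau/H$, and $\tau$ is large. The function $\eps$ has a fixed sign. Its limit $\eps_*$ is $k_2$ for types I and III, and $0$ for type II. Put
\[
z=\frac1{aH},\qquad \ell=|\eps|^{1/2},\qquad \alpha=1-\eps_*,\qquad \sigma_0=\min(2\alpha,2+\alpha).
\]
Up to constant factors, $z\sim e^{-\alpha\tau}$ and $\eps\sim e^{-n\tau}$, where $n=k_2$ for type II and $n=0$ otherwise. In every case
\begin{equation}\label{gap}
0\le n<\sigma_0\le2\alpha .
\end{equation}
The sign condition is
\begin{equation}\label{sign}
\beta(2-3\beta)\dot H<0,\qquad\text{equivalently}\qquad c:=\sgn(\eps)\,\frac{2-3\beta}{\beta}>0 .
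\end{equation}

Let $\Sigma$ be a closed oriented three-manifold with a smooth Riemannian metric $h$. Such a manifold is parallelizable, so it has a global orthonormal frame $X_i$. On $\mathbb R\times\Sigma$ we use the frame $E_0=\partial_\tau$, $E_i=zX_i$, for which $[E_0,E_i]=(\eps-1)E_i$. Components refer to this frame and are made dimensionless by powers of $H$. Thus the components of $g,u,\theta,\rho_e,P$ mean those of $H^2g,u/H,\theta/H,\rho_e/H^2,P/H^2$. By \eqref{bg}, the equations for these components depend explicitly on $\tau$ only through $z$ and $\eps$.

We call $z$, and every component with an odd number of spatial indices, \emph{odd}. Replacing $E_i$ by $-E_i$ shows that each equation has a definite parity when all odd quantities change sign.

\subsection{Series solution}

We seek
\begin{equation}\label{ansatz}
g=-dt^2+a^2(h+\phi),\qquad \phi=\sum_\sigma e^{-\sigma\tau}\phi_\sigma(\tau,x).
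\end{equation}
The series is formal. Only finitely many exponents lie below any bound, and each $\phi_\sigma$ is a polynomial in $\tau$ with smooth coefficients. The least exponent is the \emph{order} of the series. Differentiation does not lower it, and $z$ and $\eps$ have expansions of this kind. We take $\ord\phi\ge\sigma_0$.

The fluid variables can be read off from the metric. The matrix $G^\mu{}_\nu$ differs from $\operatorname{diag}(-3,2\eps-3,2\eps-3,2\eps-3)$ by terms of order at least $\sigma_0$. The odd entries $G^i{}_0$ and $G^0{}_i$ have order at least $\sigma_0+\alpha$. A vector $E_0+v^iE_i$ is an eigenvector exactly when
\[
(G^i{}_l-G^0{}_0\delta^i_l)\,v^l=-G^i{}_0+v^iG^0{}_lv^l .
\]
By \eqref{gap}, the matrix on the left is $2\eps$ times the identity, up to terms of higher order. Iteration gives a solution with $\ord v\ge\sigma_0+\alpha-n>\alpha$. It also shows that a change of $\phi$ of order $\sigma\ge\sigma_0$ changes $v$ at order at least $\sigma+\alpha-n$.

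Let $u$ be this eigenvector, normalized to unit length, and define
\[
\rho_e=G(u,u),\qquad P=\tfrac13(\tr G+\rho_e),\qquad \Pi_{\mu\nu}=G_{\mu\nu}-mu_\mu u_\nu-Pg_{\mu\nu}.
\]
The tensor $\Pi$ is trace-free and orthogonal to $u$. It therefore vanishes if $\Pi^\circ$, the $h$-trace-free part of its spatial block, vanishes. So the field equations reduce to the six even equations $\Pi^\circ=0$ and $\mathcal C=0$.

Write $\phi=\phi^\circ+2\psi h$ with $\phi^\circ$ trace-free. If $z$ is set to zero, then $v=0$ and the equations are those of a Bianchi I model. The shear equation and the expression for $\mathcal C$ above \eqref{bg} give their linear parts:
\[
\Pi^\circ=\tfrac12\big(\phi^{\circ\prime\prime}+(3-\eps)\phi^{\circ\prime}\big),\qquad \mathcal C=-(2-3\beta)(\psi''+k_2\psi').
\]
We write the full equations as $\mathcal L\phi+\mathcal F(\phi)=0$, where
\[
\mathcal L\phi=\Big(\tfrac12\partial_\tau(\partial_\tau+2+\alpha)\phi^\circ,\ -(2-3\beta)\partial_\tau(\partial_\tau+k_2)\psi\Big).
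\]
The term $\mathcal F(0)$ comes from $z^2\operatorname{Ric}(h)$, so its order is at least $2\alpha$. Moreover,
\begin{equation}\label{contract}
\ord\big(\mathcal F(\phi)-\mathcal F(\tilde\phi)\big)\ge\ord(\phi-\tilde\phi)+\delta,\qquad \delta=\min(\sigma_0,\alpha,|k_2|,2\alpha-n)>0 .
\end{equation}
To see this, first hold $v$ fixed. Each term of the difference then carries an extra factor of $\phi$, $z$, $v$ or $\eps-\eps_*$, or of a derivative of one of these. Next vary $v$. The equations are even, so the change in $v$ is multiplied by another odd quantity, of order at least $\alpha$. This gains $2\alpha-n$.

For $\sigma>0$, each operator $\partial_\tau(\partial_\tau+\sigma_1)$ maps the functions $e^{-\sigma\tau}\times\text{polynomial}$ onto themselves. It is injective there unless $\sigma=\sigma_1$, in which case we choose the preimage whose polynomial has no constant term. This defines a right inverse $\mathcal R$ of $\mathcal L$ that preserves order. Let $\kappa$ be any smooth symmetric $h$-trace-free tensor on $\Sigma$. By \eqref{contract}, the iteration for
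\begin{equation}\label{series}
\phi=e^{-(2+\alpha)\tau}\kappa-\mathcal R\mathcal F(\phi)
\end{equation}
stabilizes below every order. It yields a unique series of order at least $\sigma_0$, which solves the field equations formally. For $\alpha<2$ its leading trace-free term is $z^2\operatorname{Ric}(h)^\circ/[\alpha(2-\alpha)]$, in agreement with \cite{Starobinsky,Giovannini}.

By Borel's lemma there is a smooth $\hat\phi$ that has this asymptotic expansion, together with all its derivatives. It defines $\hat g,\hat u,\hat\rho_e,\hat P,\hat\theta$ by the formulas above. These satisfy \eqref{field} and \eqref{C} up to \emph{flat} errors, meaning errors whose derivatives all decay faster than every exponential. In what follows, $O$ and $o$ bounds on hatted quantities include all derivatives along $\partial_\tau$ and $X_i$. From \eqref{bg} and \eqref{gap}, in dimensionless form,
\begin{equation}\label{sizes}
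\hat m=2\eps(1+o(1)),\qquad z=o(\ell),\qquad \hat u^i=o(\ell),\qquad H^{-2}E_\mu(H^2\hat P)=O(\ell^2).
\end{equation}
It follows that every odd quantity formed from the hatted fields without dividing by $m$ is $o(\ell)$. One example is the acceleration $\nabla_{\hat u}\hat u$.

\subsection{Reduced equations}

Now let $g,u^i,\rho_e,P$ be unknown, with $u^0$ fixed by normalization. Introduce a further unknown $\Theta$, which will turn out to equal $\theta$. Let $e_i$ be the orthonormal frame of $u^\perp$ obtained from $E_i$ by projection and the Gram--Schmidt process. Its components are smooth functions of $g_{\mu\nu}$ and $u^i$. Put
\[
A_i=-\frac{e_i(P)}m,\qquad A=A_ie_i,\qquad K_{il}=g(\nabla_{e_i}u,e_l),\qquad Z=\tr_g(\nabla-\hat\nabla),
\]
\[
S=\beta^{-1}\Big(\gamma_e\rho_e-m-b\xi_0\Theta-\tfrac b3(\xi_1+\xi_2)\Theta^2\Big).
\]
The reduced equations are
\begin{gather}
R_{\mu\nu}-\nabla_{(\mu}Z_{\nu)}=mu_\mu u_\nu+\tfrac12(\rho_e-P)g_{\mu\nu},\label{R1}\\
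\nabla_uu=A,\qquad u(\rho_e)=-m\Theta,\qquad u(\Theta)=S,\label{R2}\\
e_i(A_i)+A_l\,g(\nabla_{e_i}e_l,e_i)+A_iA_i-K_{il}K_{li}-\tfrac12(\rho_e+3P)=S.\label{R3}
\end{gather}
We impose the spatial components of $\nabla_uu=A$. The time component follows because both sides are orthogonal to $u$. The first three terms of \eqref{R3} then equal $\nabla_\mu A^\mu$, so \eqref{R3} is Raychaudhuri's equation with $S$ in place of $\dot\theta$. By the Bianchi identity, the hatted fields with $\hat\Theta=\hat\theta$ solve \eqref{R1}--\eqref{R3} up to flat errors.

Equation \eqref{R1} is the usual wave-gauge reduction. Let $j$ denote the components of $g-\hat g$, and introduce unknowns $j_\mu$ that stand for $E_\mu j$. Then \eqref{R1} takes the symmetric form
\begin{equation}\label{first}
\begin{gathered}
E_0j=j_0,\qquad g^{il}\big(E_0j_l-E_lj_0-(\eps-1)j_l\big)=0,\\
-g^{00}E_0j_0-2g^{0i}E_ij_0-g^{il}E_ij_l=\text{undifferentiated terms}.
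\end{gathered}
\end{equation}
All Christoffel symbols are expressed through $j$ and $j_\mu$. Writing $\delta$ for the difference from the hatted value, set
\[
y=(j,\ j_\mu,\ \ell\,\delta u^i,\ \delta\rho_e,\ \delta\Theta),\qquad \varpi=\delta P,\qquad V=(y,\varpi),\qquad D_i=(\ell H)^{-1}e_i .
\]
The vector fields $D_i$ depend on $V$. At $V=0$ their components along $\partial_\tau$ and $X_l$ are $o(1)$, by \eqref{sizes}.

Multiply the equation for $u^i$ by $\ell$, and multiply \eqref{R3} by $m/\ell^2$. The system becomes
\begin{align}
B^\mu E_\mu y&=F(V)+F^i(V)D_i\varpi+\text{flat},\label{H}\\
c\,\varpi-D_iD_i\varpi&=Q(V,DV)+\text{flat},\label{E}
\end{align}
where dependence on $(\tau,x)$ is not shown. The matrices $B^\mu$ are symmetric. At $V=0$ they are $O(1)$, and $B^0=I+o(1)$. Also $F(0)=0$ and $Q(0,0)=0$. Every derivative of $V$ in \eqref{R3} is taken along some $e_i$, so $Q$ is a polynomial of degree at most two in the $D_iV$, with coefficients smooth in $V$.

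We claim the following about the linearization at $V=0$.
\begin{quote}
$(\ast)$ All linear coefficients on the right of \eqref{H} and \eqref{E} are $O(1)$. The coefficients of $\varpi$ and $D_i\varpi$ in $Q$ are $o(1)$.
\end{quote}
Negative powers of $\ell$ can arise only from the division by $m$ in $A_i$ and from the weight in $\ell\,\delta u^i$. Linearizing $mA_i=-e_i(P)$ gives
\[
\hat m\,\delta A_i=-\ell D_i\varpi+2\eps\,\hat e_i^{\,0}\varpi-\delta e_i^{\,\mu}\,H^{-2}E_\mu(H^2\hat P)-\hat A_i\,\delta m .
\]
Here $\hat A_i$ and $\hat e_i^{\,0}$ are $o(\ell)$, and $\ell\,\delta e_i^{\,\mu}=O(1)y$. By \eqref{sizes},
\begin{equation}\label{dA}
\ell\,\delta A_i=-\frac{\ell^2}{\hat m}D_i\varpi+O(1)\,y+o(1)\,\varpi .
\end{equation}
This proves $(\ast)$ for the equation for $u^i$. In \eqref{R1}, $\delta u^i$ is multiplied by $\hat m=O(\ell^2)$.

The remaining fluid equations are even. In them an undifferentiated $\delta u^i$ or $\delta A_i$ is multiplied by an odd background quantity, which is $o(\ell)$. When differentiated, these two occur through
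\[
H^{-1}e_l(\delta u^i)=D_l(\ell\,\delta u^i)+o(1)\,\ell\,\delta u^i
\]
and the same expression with $\delta A_i$. Apart from its occurrence in $A_i$, the pressure enters \eqref{R3} only through $-\frac32P-S$. So the linearization of \eqref{R3} is
\[
-\frac{\ell^2}{\hat m}D_iD_i\varpi+\Big(\frac1\beta-\frac32\Big)\varpi=O(1)(y,Dy)+o(1)(\varpi,D\varpi).
\]
Since $\hat m/\ell^2\to2\sgn\eps$, this gives the constant $c$ in \eqref{E} and completes the proof of $(\ast)$.

\subsection{Solution of the reduced equations}

Assume \eqref{sign}. We fix an integer $r\ge8$, then a large number $M$, and then a large time $\tau_0$. Put $V=e^{-M\tau}W$ with $W=(w,s)$.

Call a function of $(\tau,x,W)$ \emph{small} if it tends to zero with all its derivatives as $\tau\to\infty$, uniformly for bounded $W$. We denote small functions by $\oo$. The coefficients of \eqref{H} and \eqref{E} are smooth functions of $V/\ell^2$, multiplied by fixed powers of $\ell$. Each nonlinear term gains a factor $e^{-M\tau}$, so for large $M$ its coefficient is small. The components of $D_i$ are small too. In the identity
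\[
D_i(e^{-M\tau}W)=e^{-M\tau}\big(D_iW-M(D_i\tau)W\big),
\]
the last term therefore has a small coefficient.

Write $\partial_\mu=(\partial_\tau,X_i)$. By $(\ast)$, the system is
\begin{align}
(M-\partial_\tau)w&=L_1W+L_2^iD_is+\oo^\mu\partial_\mu w+\oo W+\oo^iD_is+f_1,\label{W1}\\
c\,s-D_iD_is&=L_3w+L_4^iD_iw+\oo W+\oo^iD_iW+\oo^{il}(D_iW,D_lW)+f_2.\label{W2}
\end{align}
The matrices $\oo^\mu$ are symmetric, and $f_1,f_2$ are flat functions of $(\tau,x)$. The $L$'s are functions of $(\tau,x)$ that are bounded with all derivatives and do not depend on $M$.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Multiply the $L$'s, the $\oo$'s, the $f$'s and the components of $D_i$ by $\chi(\tau-\tau_0)$. We obtain a system on all of $\mathbb R\times\Sigma$ that agrees with the original for $\tau\ge\tau_0+1$. Write it as $\mathcal N(W)=0$, where $\mathcal N$ is the left side minus the right side.

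On $\mathbb R\times\Sigma$ we use the $H^r$ inner product
\[
\langle U,W\rangle_r=\sum_{|I|\le r}\langle\partial^IU,\partial^IW\rangle_{L^2},
\]
where $I$ runs over words in the $\partial_\mu$. Let $W$ be smooth and compactly supported with $\|W\|_r\le1$, and put $\Phi^2=\sum_i\|D_is\|_r^2$. Let $\eta$ bound $\|f_1\|_r$, $\|f_2\|_r$ and the $C^{r+2}$ norms of the small coefficients, including those of $D_i$. For fixed $M$ we may take $\eta\to0$ as $\tau_0\to\infty$. Below, $C$ and $\Lambda$ are independent of $M$, $\tau_0$ and $W$.

We use one product rule repeatedly. Suppose that a product of derivatives has at most $r$ derivatives on each factor and at most $r+2$ in total. Since $r\ge8$, all factors but one have at most $r-3$ derivatives, and these are bounded by Sobolev's inequality. The remaining factor is estimated in $L^2$. In particular,
\[
\|[\partial^I,D_i]U\|_{L^2}\le C\eta\|U\|_r\qquad\text{for }|I|\le r .
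\]
Since $\operatorname{div}D_i=O(\eta)$, integration by parts gives
\[
|\langle D_iU,s\rangle_r+\langle U,D_is\rangle_r|\le C\eta\|U\|_r .
\]
Taking $U=D_is$ and then $U=L_4^iw$, we obtain
\[
-\langle D_iD_is,s\rangle_r\ge\Phi^2-C\eta\Phi,\qquad |\langle L_4^iD_iw,s\rangle_r|\le C\|w\|_r\Phi+C\eta .
\]

Next, by the product rule, $\partial^I\big[\oo^iD_iW+\oo^{il}(D_iW,D_lW)\big]$ equals $\omega^iD_i\partial^IW$ plus a term of $L^2$ norm at most $C\eta$, where $\|\omega^i\|_{C^1}\le C\eta$. Pair this with $\partial^Is$ and move $D_i$ onto $\partial^Is$. Since $\|D_i\partial^Is\|_{L^2}\le\Phi+C\eta$, the result is at most $C\eta(1+\Phi)$.

Finally, $\langle\partial_\tau w,w\rangle_r=0$, and symmetry of $\oo^\mu$ gives $|\langle\oo^\mu\partial_\mu w,w\rangle_r|\le C\eta$. The other terms are estimated directly. Adding everything, we get
\begin{equation}\label{coercive}
\langle\mathcal N(W),W\rangle_r\ge M\|w\|_r^2+c\|s\|_r^2+\Phi^2-\Lambda\|w\|_r\big(\|w\|_r+\|s\|_r+\Phi\big)-C\eta(1+\Phi).
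\end{equation}
Choose $M\ge\Lambda+\frac12\Lambda^2(1+c^{-1})+\frac c2$. On the sphere $\|W\|_r=1$, the right side of \eqref{coercive} is then at least
\[
\tfrac c2+\tfrac12\Phi^2-C\eta(1+\Phi)\ \ge\ \tfrac c2-C\eta-\tfrac12C^2\eta^2 .
\]
This is positive once $\tau_0$ is large.

We now apply the argument of \cite{Kato}. Let $\mathcal V_d$ be increasing finite-dimensional spaces of smooth compactly supported functions whose union is dense in $H^{2r}$. By Brouwer's theorem, a continuous vector field on a ball that points outward on the boundary has a zero. So there is $W_d\in\mathcal V_d$ with $\|W_d\|_r\le1$ and
\[
0=\langle\mathcal N(W_d),U\rangle_r=\langle\mathcal N(W_d),\mathcal AU\rangle_{L^2}\quad\text{for all }U\in\mathcal V_d,\qquad \mathcal A=\sum_{|I|\le r}(\partial^I)^*\partial^I .
\]
A subsequence converges to some $W$, weakly in $H^r$ and locally in $C^2$. The functions $\mathcal N(W_d)$ are bounded in $L^2$ and converge locally uniformly, so they converge weakly to $\mathcal N(W)$. Thus $\mathcal N(W)$ is orthogonal to $\mathcal AH^{2r}$. By the Lax--Milgram lemma and elliptic regularity, $\mathcal AH^{2r}=L^2$. Hence $\mathcal N(W)=0$.

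We have solved \eqref{H} and \eqref{E} for $\tau\ge\tau_0+1$. The solution $V$ and its derivatives up to order $r-3$ are $O(e^{-M\tau})$.

\subsection{Return to the field equations}

By \eqref{first}, the difference $j_i-E_ij$ satisfies $\partial_\tau(j_i-E_ij)=(\eps-1)(j_i-E_ij)$. It is therefore $z$ times a function of $x$. It is also $O(e^{-M\tau})$, so it vanishes if $M>\alpha$. Thus \eqref{R1}--\eqref{R3} hold.

Put $Y=\theta-\Theta$. By \eqref{R2}, the divergence of $mu_\mu u_\nu+Pg_{\mu\nu}$ is $mYu_\nu$. Apply the Bianchi identity to \eqref{R1}, and compare \eqref{R3} with the identity
\[
u(\theta)=\nabla_\mu A^\mu-K_{il}K_{li}-R_{\mu\nu}u^\mu u^\nu .
\]
This gives
\[
\Box Z_\nu+R_\nu{}^\mu Z_\mu=-2mYu_\nu,\qquad u(Y)=-u^\mu u^\nu\nabla_\mu Z_\nu .
\]
In dimensionless components this is a linear homogeneous wave and transport system. Its coefficients are bounded in $C^1$, and they approach those of the hatted fields as $\tau\to\infty$. Its standard energy $\mathcal E(\tau)$ is comparable to $\int_\Sigma\big(|Z|^2+\sum_\mu|E_\mu Z|^2+Y^2\big)$. For large $\tau$ it obeys $\mathcal E'\ge-\Lambda_1\mathcal E$, with $\Lambda_1$ independent of $M$.

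Both $Z$ and $Y$ vanish for the hatted fields, and $\ell^{-1}=O(e^\tau)$. Hence $\mathcal E=O(e^{-2(M-1)\tau})$. If $2(M-1)>\Lambda_1$, then $e^{\Lambda_1\tau}\mathcal E$ is nonnegative, nondecreasing and tends to zero. So $Z=0$ and $\Theta=\theta$ for large $\tau$. Then \eqref{R1} is \eqref{field}, and $u(\Theta)=S$ is \eqref{C}. Taking $r=N+3$ and $M\ge N+1$, we have proved the main result.

\begin{theorem}\label{T1}
Let $H$ be of type I, II or III, with $\beta(2-3\beta)\dot H<0$. Let $\Sigma$ be a closed oriented three-manifold, $h$ any smooth Riemannian metric on it, and $\kappa$ any smooth symmetric $h$-trace-free tensor. For every integer $N\ge5$ there are a time $\tau_1$ and a $C^N$ solution $(g,u,\rho,\bar p)$ of \eqref{field}--\eqref{law} on $(\tau_1,\infty)\times\Sigma$ with the following property. The dimensionless components of $g,u,\rho_e,P$ and their derivatives up to order $N$ agree with those given by the series \eqref{ansatz}, \eqref{series}, up to $O(e^{-N\tau})$.
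\end{theorem}

In terms of the physical quantities, it follows that uniformly on $\Sigma$
\[
a^{-2}g(X_i,X_l)\to\delta_{il},\qquad \frac\theta H\to3,\qquad \frac{\rho_e}{H^2}\to3,\qquad \frac P{H^2}\to2\eps_*-3 .
\]
The shear, vorticity and acceleration are $o(H)$.

For type I we have $\int^\infty d\tau/H<\infty$. So every future-directed timelike curve has finite remaining length. Along each flow line the comoving volume, $\theta$, $\rho_e$ and $|P|$ all diverge, and so does the scalar curvature $(12-6k_2)H^2(1+o(1))$. The whole universe ends in a big rip.

\subsection{The role of the sign condition}

Linearize about the flat FRW solution, and take a scalar mode with wave number $k>0$. We use comoving slicing, as in \cite{Hipolito}. Euler's equation gives the lapse perturbation $-\delta P/m$. Since $\dot\theta=-\frac32m$ on the background, $\delta(\dot\theta)=\partial_t\delta\theta-\frac32\delta P$. The energy equation, Raychaudhuri's equation and \eqref{C} then give, in physical variables,
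\begin{gather}
\partial_t\delta\rho_e=-3H\delta\rho_e-m\,\delta\theta,\qquad \partial_t\delta\theta=-2H\delta\theta-\tfrac12\delta\rho_e+\frac{k^2}{a^2m}\delta P,\label{lin1}\\
J\,\delta P=\Big(\gamma_e-1+\frac\beta2\Big)\delta\rho_e-b(\xi_0+2\xi_1H)\delta\theta,\qquad J=1-\frac{3\beta}2+\frac{\beta k^2}{a^2m}.\label{lin2}
\end{gather}
Conversely, each solution of this system solves the linearized field equations, with shift potential $a^2\delta\theta/k^2$ and curvature perturbation $a^2(\delta\rho_e-2H\delta\theta)/(2k^2)$.

By \eqref{bg}, $(\ln a^2|m|)'=2-k_2-\eps$, which has a positive limit. We start at a time $\tau_1$ after which it is positive.

Suppose first that \eqref{sign} holds. Then $1-\frac32\beta$ and $\beta k^2/(a^2m)$ have the same sign, so $J$ never vanishes. The vector $x=(\delta\rho_e/m,\ \delta\theta/H)$ satisfies
\[
x'=\begin{pmatrix}k_2+\eps_*-3&-1\\-\eps_*&\eps_*-2\end{pmatrix}x+O\Big(|\eps-\eps_*|+\min\Big\{1,\frac{k^2}{a^2|m|}\Big\}\Big)x .
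\]
The eigenvalues of the matrix are $-2\alpha$ and $k_2-3$, and both are negative. The integral over $\tau$ of the error coefficient is at most $C\ln(2+k)$. By Gronwall's inequality there are $C,\delta_1>0$, independent of $k$, such that
\begin{equation}\label{decay}
|x(\tau)|+\frac{|\delta P|}{H^2}\le C(1+k)^Ce^{-\delta_1(\tau-\tau_1)}|x(\tau_1)| .
\end{equation}

Suppose instead that \eqref{sign} fails. For every large $k$, the function $J$ has exactly one zero $t_k$. This zero is simple, and it approaches the future boundary as $k\to\infty$. After $\delta P$ is eliminated, $t_k$ is a regular singular point of \eqref{lin1}. The residue matrix has zero first row, and its eigenvalues are $0$ and
\[
\nu_k=\frac{\xi_0+2\xi_1H}{\xi_2H(2-k_2-\eps)}\bigg|_{t=t_k}.
\]
Assume that $\xi_0/H+2\xi_1$ has a nonzero limit, so that $\nu_k\ne0$ for large $k$. For types I and III this just means $\xi_1\ne0$.

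Let $\nu_k<1$. The Wronskian is $|t-t_k|^{\nu_k}$ times a smooth nonvanishing function, so it is not Lipschitz at $t_k$. If $\delta P$ were bounded for all solutions, \eqref{lin1} would make them Lipschitz, and the Wronskian with them. Hence $\delta P$ is unbounded for all data outside a proper subspace.

Let $\nu_k\ge1$. The Frobenius solution
\[
(\delta\rho_e,\delta\theta)=(t-t_k)^{\nu_k}\big[(0,1)+O(t-t_k)\big],\qquad t>t_k,
\]
has $\delta P$ bounded near $t_k$. Extended by zero to $t\le t_k$, it is a nonzero locally Lipschitz solution with zero initial data. We have proved the following.

\begin{theorem}\label{T2}
Let $H$ be of type I, II or III. If $\beta(2-3\beta)\dot H<0$, every scalar mode is regular up to the future boundary and obeys \eqref{decay}. If $\beta(2-3\beta)\dot H>0$ and $\lim(\xi_0/H+2\xi_1)\ne0$, then for every sufficiently large $k$ one of two things happens at a time $t_k$ before the future boundary. Either $\delta P$ is unbounded for generic initial data, or uniqueness fails among locally Lipschitz solutions with locally bounded $\delta P$.
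\end{theorem}

Vector and tensor modes do not perturb $\theta$, so they obey the usual perfect-fluid equations.

\section{Discussion and conclusions}

Table \ref{tab} collects the results. We draw the following observations from it and from the construction.

\begin{itemize}
\item The big rip of \cite{SM} extends to solutions without symmetry when $\beta<0$ or $\beta>\frac23$. This is possible with positive coefficients. For $\lambda=0$, $\gamma=1$, $8\pi\xi_1=\frac18$, $8\pi\xi_2=\frac34$ and any $\xi_0>0$, we have $\beta=\frac34$ and $k_2=-\frac32$.

\item For $0<\beta<\frac23$ and $\xi_1\ne0$, the linearized evolution of the big-rip solution breaks down before the rip is reached. The homogeneous equations give no sign of this.

\item The same range $0<\beta<\frac23$ is the favourable one when $H$ decreases to its de Sitter value. An example is $\lambda=0$, $\gamma=1$, $8\pi\xi_1=8\pi\xi_2=\frac16$, $\xi_0>0$ and $H_1>0$, for which $k_2=\frac43$.

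\item The solutions of \cite{SM} correspond to flat $h$ and $\kappa=0$. For flat $h$ and general $\kappa$, the leading term of $v$ is a nonzero function of $\tau$ times $\operatorname{div}\kappa$. So the fluid rotates whenever this one-form is not closed.

\item The data $(h,\kappa)$ contain $6+5$ functions, of which three are removed by diffeomorphisms of $\Sigma$. The remaining eight match the number in the general perfect-fluid solution. They also match the linear theory of this model, which has two scalar, two vector and four tensor functions.

\item For types I and III and large $N$, the data can be recovered from the geometry. The quantities $\rho_e$ and $u$ are an eigenvalue (up to sign) and an eigenvector of $G$. Label each event by its value of $\rho_e$ and by the endpoint in $\Sigma$ of its flow line. Then $(\rho_e/3H_1^2)^{1/k_2}(g+u\otimes u)$ is a family of metrics on $\Sigma$ that converges to $h$. Changing $\kappa$ by $\delta\kappa$ changes this family by $e^{-(2+\alpha)\tau}\delta\kappa$ at leading order, because by \eqref{contract} the labels change only at higher order.
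\end{itemize}

We have shown that the big rip and the accelerated expansion of this model occur on every closed oriented three-manifold, with arbitrary limiting geometry, whenever \eqref{sign} holds. The coupling $\lambda$ and the index $\gamma$ enter the dynamics only through $\gamma_e$ and $b$. The results therefore cover general relativity and all four equations of state examined in \cite{SM}.

The results have limits. The solutions are obtained by an existence proof on a late-time region, and that region may shrink as $N$ grows. We do not claim uniqueness or nonlinear stability for the forward Cauchy problem. Like first-order viscous laws \cite{HL}, the law \eqref{law} is not causal. The following problems remain.
\begin{enumerate}
\item Treat the de Sitter solutions with $k_2\ge2$, for which \eqref{gap} fails.
\item Find a formulation of the forward problem for rotating flows, and decide whether the solutions of Theorem \ref{T1} form an open set in it.
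\item Determine the nonlinear outcome of the resonance in Theorem \ref{T2}.
\end{enumerate}

\begin{table}[ht]
\centering
\caption{Future evolution and the parameter $\beta=b\xi_2$. The last column assumes $\lim(\xi_0/H+2\xi_1)\ne0$.}\label{tab}
\medskip
\begin{tabular}{|l|l|c|c|c|}
\hline
Type & Evolution & $\dot H$ & Theorem \ref{T1} and linear decay & Linear breakdown\\ \hline
I & big rip & $+$ & $\beta<0$ or $\beta>2/3$ & $0<\beta<2/3$\\
II, $H_1>0$ & de Sitter limit & $-$ & $0<\beta<2/3$ & $\beta<0$ or $\beta>2/3$\\
II, $H_1<0$ & de Sitter limit & $+$ & $\beta<0$ or $\beta>2/3$ & $0<\beta<2/3$\\
III & power law & $-$ & $0<\beta<2/3$ & $\beta<0$ or $\beta>2/3$\\ \hline
\end{tabular}
\end{table}

\end{document}
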